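\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]

\newcommand{\sn}{\mathord{\sim}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\Nf}{\mathsf{N4}^{\bot}}
\newcommand{\Nt}{\mathsf{N3}^{\bot}}
\newcommand{\Bsf}{\mathsf{BS4}}
\newcommand{\Tb}{\mathrm{T}_{\mathbf{B}}}
\newcommand{\taub}{\tau_{\mathbf{B}}}
\newcommand{\Li}{\mathcal{L}_{i}}
\newcommand{\Ls}{\mathcal{L}_{\sn}}
\newcommand{\Lbs}{\mathcal{L}_{\sn}^{\Box}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
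\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Log}{\mathrm{L}}
\newcommand{\Prop}{\mathrm{Prop}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Modal Companions via Dense Elements]{Modal Companions of Logics with Strong Negation via Dense Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anishchenko proved that two large families of extensions of Nelson's logic $\Nf$, one of which contains all extensions of $\Nt$, have modal companions over the Belnapian modal logic $\Bsf$. We give a short proof of this theorem. Identify two elements of the Boolean envelope of a Heyting algebra if they agree on a dense element. Both modalities then become the identity, so the pairs identified with elements of a given $\Nf$-twist-structure form a model of $\Bsf$. This model provides the companion. The same observation gives Anishchenko's representation theorem in a few lines. We also show that a logic has a modal companion exactly when it has a proper model with closed ideal.
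\end{abstract}

\maketitle

\textbf{Keywords:} strong negation, Belnapian modal logic, modal companion, twist-structure, dense element.

\section{Introduction}

The G\"odel--Tarski translation is a faithful embedding of intuitionistic logic $\Int$ into $\Sf$ \cite{MT48}. Dummett and Lemmon \cite{DL} extended this to all superintuitionistic logics: each of them is embedded in the same way into a normal extension of $\Sf$, called its modal companion. See \cite{CZ92} for an account of the resulting theory.

Nelson \cite{Nelson} enriched intuitionistic logic with a strong negation $\sn$, which expresses constructive falsity. His system $\Nt$ has a paraconsistent weakening $\Nf$, and both are studied algebraically by means of twist-structures, that is, algebras of pairs over Heyting algebras \cite{Odin08}. Odintsov and Wansing \cite{OW} added strong negation to $\Sf$ and embedded $\Nf$ faithfully into the resulting logic $\Bsf$ by a translation $\Tb$. One may therefore ask which extensions of $\Nf$ have modal companions over $\Bsf$.

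Vishneva and Odintsov \cite{VO} showed that the special extensions do. Anishchenko \cite{An} then obtained companions for all extensions containing
\[
\kappa:=\neg\neg(p\wedge\sn p)\leftrightarrow(p\wedge\sn p),
\]
and for all extensions whose additional axioms are intuitionistic combinations of variables $p_i$ and formulas $q_j\vee\sn q_j$. He also exhibited a continuum of extensions without companions. His existence proof passes through a representation theorem for twist-structures. It analyses when the pairs of open elements of a modal twist-structure form an algebra, and it computes the filter and the ideal that determine this algebra. Its central step combines two results on Grzegorczyk's logic $\Grz$: its validity in the Boolean envelope of every Heyting algebra \cite{Esakia}, and its completeness for finite frames.

In this paper we prove the existence theorem for both families without these tools. Modulo agreement on a dense element, $\Box$ and $\Diamond$ are the identity map of the Boolean envelope, and the Heyting and Boolean implications coincide. So the saturation of an $\Nf$-twist-structure under this congruence is a $\Bsf$-twist-structure, and no closure conditions have to be computed. The proof needs only the Boolean envelope, the soundness of twist-structures and the Lindenbaum construction. The representation theorem of \cite{An} becomes a separate short consequence of the same congruence.

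Several ingredients come from earlier work. The use of the Boolean envelope and of the map $(x,y)\mapsto(\Box x,\Box y)$ is taken from \cite{An}, and Lemma~\ref{truth} reworks the routine induction in \cite[Lemma~3.2.1 and Proposition~3.2.2]{An}. Lemma~\ref{erase} is an algebraic form of the familiar fact that a Boolean combination of open sets has nowhere dense boundary. On the Heyting algebra our congruence is Glivenko's, and Boolean congruences were used to describe Nelson algebras by Sendlewski \cite{Send}. The terms in Lemma~\ref{pairs} are of the kind used to describe twist-structures by a filter and an ideal \cite{Odin04,Odin08}.

Section~2 fixes the notation and states the facts we quote. Section~3 contains the algebraic constructions. In Section~4 we deduce the existence theorem (Theorem~\ref{main}), characterise the logics with companions, and recover the continuum of logics without them.

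\section{Preliminaries}

\subsection{Logics}

Formulas are built from a countable set $\Prop$ of variables in the languages
\[
\Li=\{\wedge,\vee,\to,\bot\},\qquad \Ls=\Li\cup\{\sn\},\qquad \Lbs=\Ls\cup\{\Box,\Diamond\}.
\]
We write $\neg\varphi$ for $\varphi\to\bot$, and $\varphi\Leftrightarrow\psi$ for $(\varphi\leftrightarrow\psi)\wedge(\sn\varphi\leftrightarrow\sn\psi)$. All logics are closed under substitution and modus ponens. Logics in $\Lbs$ are also closed under the monotonicity rules for $\Box$ and $\Diamond$. The least logic containing $L$ and $X$ is $L+X$, and $\mathcal{E}L$ is the set of extensions of $L$.

The logic $\Nf$ in $\Ls$ has the axioms of $\Int$ together with
\begin{gather*}
\sn(p\vee q)\leftrightarrow(\sn p\wedge\sn q),\qquad
\sn(p\wedge q)\leftrightarrow(\sn p\vee\sn q),\\
\sn(p\to q)\leftrightarrow(p\wedge\sn q),\qquad \sn\sn p\leftrightarrow p,\qquad \sn\bot ,
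\end{gather*}
and $\Nt=\Nf+\{\neg(p\wedge\sn p)\}$. The logic $\Bsf$ in $\Lbs$ has the axioms of $\Nf$, the axiom $p\vee\neg p$, and
\begin{gather*}
\Box(p\to p),\quad (\Box p\wedge\Box q)\to\Box(p\wedge q),\quad \Box p\to p,\quad \Box p\to\Box\Box p,\\
\neg\Box p\leftrightarrow\Diamond\neg p,\quad \neg\Diamond p\leftrightarrow\Box\neg p,\quad
\Box p\Leftrightarrow\sn\Diamond\sn p,\quad \Diamond p\Leftrightarrow\sn\Box\sn p .
\end{gather*}

\subsection{Algebraic semantics}

An element $d$ of a Heyting algebra is \emph{dense} if $\neg d=\bot$. The dense elements form a filter, which contains every $a\vee\neg a$.

A \emph{topological Boolean algebra} (TBA) is a Boolean algebra $\bB$ with an operation $\Box$ that preserves $1$ and $\wedge$ and satisfies $\Box\Box x=\Box x\le x$. We denote the Boolean complement by $-$ and put $\Diamond x={-}\Box{-}x$. The \emph{open} elements $a=\Box a$ form a bounded sublattice of $\bB$. This sublattice is a Heyting algebra $\mathcal{G}(\bB)$ with
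\[
a\to b=\Box(-a\vee b),\qquad \neg a=\Box{-}a,\qquad \neg\neg a=\Box\Diamond a .
\]
Applied to open elements, $\to$ and $\neg$ always mean these Heyting operations.

\begin{theorem}[\cite{MT46}; see also {\cite[Theorem~3.8]{GM}}]\label{envelope}
Every Heyting algebra $\bA$ equals $\mathcal{G}(\bB)$ for a TBA $\bB$ that is generated by $A$ as a Boolean algebra.
\end{theorem}

This TBA is the \emph{Boolean envelope} $s(\bA)$.

For a Heyting algebra $\bC$, the algebra $\bC^{\bowtie}$ has domain $C^2$, the constant $\bot=(\bot,1)$ and the operations
\begin{align*}
(a,b)\wedge(c,d)&=(a\wedge c,\,b\vee d), & (a,b)\to(c,d)&=(a\to c,\,a\wedge d),\\
(a,b)\vee(c,d)&=(a\vee c,\,b\wedge d), & \sn(a,b)&=(b,a).
\end{align*}
For a TBA $\bC$ we use the Boolean implication $-a\vee c$ in place of $a\to c$, and we add
\[
\Box(a,b)=(\Box a,\Diamond b),\qquad \Diamond(a,b)=(\Diamond a,\Box b).
\]
A \emph{twist-structure over} $\bC$ is a subalgebra $\cC$ of $\bC^{\bowtie}$ whose first projection $\pi_1(\cC)$ is all of $C$. A \emph{$\cC$-valuation} is a homomorphism $v$ from the algebra of formulas to $\cC$. A formula $\varphi$ is \emph{true under} $v$ if $\pi_1v(\varphi)=1$. We write $\cC\models\varphi$ if $\varphi$ is true under all $\cC$-valuations, and $\Log\cC$ for the set of such formulas. If $\Log\cC=L$, then $\cC$ is a \emph{proper model} of $L$.

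\begin{theorem}[\cite{Odin08,OW}]\label{semantics}
The extensions of $\Nf$ are exactly the sets $\Log\cC$ with $\cC$ a twist-structure over a Heyting algebra. The extensions of $\Bsf$ are exactly the sets $\Log\cC$ with $\cC$ a twist-structure over a TBA.
\end{theorem}

In both cases a proper model of $L$ is given by the pairs $([\varphi],[\sn\varphi])$, where formulas are taken modulo $L$-provable equivalence.

The next result is needed only in Subsections~\ref{ss:rep} and~\ref{ss:none}, and not for the existence theorem. Call a filter $\nabla$ and an ideal $\Delta$ of $\bC$ \emph{admissible} in either of the following cases:
\begin{itemize}
\item[--] $\bC$ is a Heyting algebra and $\nabla$ contains all dense elements;
\item[--] $\bC$ is a TBA, $\nabla$ is closed under $\Box$ and $\Delta$ is closed under $\Diamond$.
\end{itemize}

\begin{theorem}[\cite{Odin08,OL}]\label{invariants}
The twist-structures over $\bC$ are exactly the algebras
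\[
Tw(\bC,\nabla,\Delta)=\{(a,b)\in C^2\mid a\vee b\in\nabla,\ a\wedge b\in\Delta\}
\]
with $\nabla,\Delta$ admissible. Here $\nabla$ is the set of all $a\vee b$, and $\Delta$ is the set of all $a\wedge b$, for $(a,b)$ in the twist-structure.
\end{theorem}

We call $\Delta$ the \emph{ideal of} the twist-structure. An ideal of a Heyting algebra is \emph{closed} if it contains $\neg\neg a$ whenever it contains $a$.

\subsection{The translation and modal companions}

The translation $\Tb$ from $\Ls$ to $\Lbs$ is given by $\Tb\sn\sn\varphi=\Tb\varphi$ and
\begin{align*}
\Tb p&=\Box p, & \Tb\sn p&=\Box\sn p,\\
\Tb\bot&=\bot, & \Tb\sn\bot&=\sn\bot,\\
\Tb(\varphi\wedge\psi)&=\Tb\varphi\wedge\Tb\psi, & \Tb\sn(\varphi\wedge\psi)&=\Tb\sn\varphi\vee\Tb\sn\psi,\\
\Tb(\varphi\vee\psi)&=\Tb\varphi\vee\Tb\psi, & \Tb\sn(\varphi\vee\psi)&=\Tb\sn\varphi\wedge\Tb\sn\psi,\\
\Tb(\varphi\to\psi)&=\Box(\Tb\varphi\to\Tb\psi), & \Tb\sn(\varphi\to\psi)&=\Tb\varphi\wedge\Tb\sn\psi .
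\end{align*}
A logic $M\in\mathcal{E}\Bsf$ is a \emph{modal companion} of $L\in\mathcal{E}\Nf$ if, for all $\Ls$-formulas $\varphi$,
\[
\varphi\in L\iff\Tb\varphi\in M .
\]
Every companion contains $\taub L:=\Bsf+\{\Tb\varphi\mid\varphi\in L\}$. Hence, as soon as $L$ has a companion, $\taub L$ is its least companion.

\section{Algebraic observations}

\subsection{Preserving the truth}

Let $\bB$ be a TBA and $\bA=\mathcal{G}(\bB)$. Put $(x,y)^{\circ}:=(\Box x,\Box y)$, and let $\bT^{\circ}$ be the image of $\bT\subseteq B^2$ under this map. The map sends $B^2$ to $A^2$ and fixes $A^2$ pointwise.

\begin{lemma}\label{truth}
Let $\bT$ be a twist-structure over $\bB$ and let $\varphi$ be an $\Ls$-formula. Then $\bT\models\Tb\varphi$ if and only if $\varphi$ is true under every $\bA^{\bowtie}$-valuation $w$ with $w(\Prop)\subseteq\bT^{\circ}$.
\end{lemma}

\begin{proof}
These valuations $w$ are precisely those given by $w(p)=v(p)^{\circ}$ for a $\bT$-valuation $v$. Writing $|\theta|$ for $\pi_1v(\theta)$, it suffices to show that
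\[
w(\varphi)=\bigl(|\Tb\varphi|,\,|\Tb\sn\varphi|\bigr).
\]
For variables this is the definition of $w$, and for $\bot$ both sides are $(\bot,1)$. In the induction step, $\sn$ interchanges the components on both sides. For $\wedge$, $\vee$ and $\to$, the two clauses in the corresponding row of the definition of $\Tb$ are the two components of the operation of $\bA^{\bowtie}$. For example,
\[
w(\varphi\to\psi)=\bigl(\Box(-|\Tb\varphi|\vee|\Tb\psi|),\ |\Tb\varphi|\wedge|\Tb\sn\psi|\bigr). \qedhere
\]
\end{proof}

\subsection{Erasing the modalities}

For the rest of this section $\bA$ is a Heyting algebra and $\bB=s(\bA)$.

\begin{definition}
For $x,y\in B$, write $x\approx y$ if $x\wedge d=y\wedge d$ for some dense element $d$ of $\bA$. For pairs, $\approx$ is understood componentwise.
\end{definition}

Since the dense elements are closed under meets, $\approx$ is a congruence of the Boolean reduct of $\bB$.

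\begin{lemma}\label{erase}
$\Box x\approx x\approx\Diamond x$ for all $x\in B$.
\end{lemma}

\begin{proof}
For $a\in A$ we have $\neg a\le -a$, and these two elements agree on the dense element $a\vee\neg a$. Write $x$ in conjunctive normal form as $\bigwedge_{i=1}^{n}(-a_i\vee b_i)$ with $a_i,b_i\in A$. Then $e:=\bigwedge_{i=1}^{n}(\neg a_i\vee b_i)$ is open, $e\le x$ and $e\approx x$. From $e\le\Box x\le x$ we get $\Box x\approx x$. Finally, $\Diamond x={-}\Box{-}x\approx x$.
\end{proof}

\subsection{From $\Nf$-twist-structures to $\Bsf$-twist-structures}

Fix a twist-structure $\cA$ over $\bA$ and put
\[
\bS:=\{\alpha\in B^2\mid \alpha\approx\gamma\text{ for some }\gamma\in\cA\},
\qquad \cA^{*}:=\bS\cap A^2 .
\]
Clearly $\cA\subseteq\cA^{*}$.

\begin{theorem}\label{saturation}
The sets $\bS$ and $\cA^{*}$ are twist-structures over $\bB$ and $\bA$ respectively, and for every $\Ls$-formula $\varphi$,
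\[
\bS\models\Tb\varphi\iff\cA^{*}\models\varphi .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{erase}, $\approx$ is a congruence of $\bB^{\bowtie}$, and $\Box,\Diamond$ are the identity on the quotient. Let $h$ be the quotient map. Its restriction to $A^2$ is an $\Ls$-homomorphism on $\bA^{\bowtie}$: only the implication of $\bA^{\bowtie}$ differs from that of $\bB^{\bowtie}$, and $\Box(-a\vee c)\approx -a\vee c$. Hence $h(\cA)$ is a subalgebra of the quotient. Its preimages under $h$ and under the restriction of $h$ are $\bS$ and $\cA^{*}$, so these are subalgebras of $\bB^{\bowtie}$ and $\bA^{\bowtie}$.

We have $\pi_1(\cA^{*})=A$ because $\cA\subseteq\cA^{*}$. For $x\in B$ there is a pair $(\Box x,b)\in\cA$, and then $(x,b)\in\bS$. So $\pi_1(\bS)=B$.

Since $\alpha^{\circ}\approx\alpha$ for all $\alpha$, we have $\bS^{\circ}=\bS\cap A^2=\cA^{*}$. Now apply Lemma~\ref{truth}.
\end{proof}

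It remains to compare $\cA^{*}$ with $\cA$.

\begin{lemma}\label{pairs}
Let $(a,b)\in\cA^{*}$. Then:
\begin{enumerate}[1.]
\item $(\bot,a\vee b)\in\cA$;
\item if $\cA\models\kappa$, then $(a,b)\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\gamma=(a',b')\in\cA$ and a dense $d$ with $a\wedge d=a'\wedge d$ and $b\wedge d=b'\wedge d$. For each $c\in A$ choose $\hat c\in\cA$ with first component $c$, so that $\neg\hat c=(\neg c,c)$. All computations below take place in $\cA$.

1. Put $e=a\vee b$. We have
\[
(\gamma\wedge\neg\gamma)\vee\neg\hat d=(\bot,a'\vee b')\vee(\bot,d)=(\bot,e\wedge d),
\]
and the meet of this pair with $\neg\hat e$ is $(\bot,e)$.

2. Put $g=a'\wedge b'$. Since $a\wedge b\wedge d\le g$, we have $a\wedge b\wedge\neg g\le\neg d=\bot$. Thus $a\wedge b\le\neg\neg g$, and $\neg\neg g=g$ by $\kappa$ evaluated at $\gamma$. So $a\le b\to g$. Using $\sn(\gamma\to\gamma)=(g,1)$ and item~1, we find in $\cA$ the pairs
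\[
\hat b\to(g,1)=(b\to g,\ b),\qquad
\sn\neg\hat a\vee(\bot,a\vee b)=(a,\ \neg a\wedge b).
\]
Their meet is $(a,b)$.
\end{proof}

\subsection{The representation theorem}\label{ss:rep}

The existence theorem does not depend on this subsection. We include it to show that Lemmas~\ref{truth} and~\ref{erase} also give \cite[Theorem~3.3.2]{An} in its original form. For admissible $\nabla,\Delta$ in $\bA$, put
\begin{align*}
\rho(\nabla)&=\{x\in B\mid\Box x\in\nabla\},\\
\sigma(\Delta)&=\{x\in B\mid x\le\Diamond c\text{ for some }c\in\Delta\},\\
N(\Delta)&=\{a\in A\mid a\le\neg\neg c\text{ for some }c\in\Delta\}.
\end{align*}
As $\Box$ and $\Diamond$ are idempotent and preserve meets and joins respectively, $\rho(\nabla)$ and $\sigma(\Delta)$ are admissible in $\bB$. The set $N(\Delta)$ is an ideal of $\bA$, and it equals $\Delta$ if $\Delta$ is closed.

\begin{theorem}\label{representation}
Let $\bT=Tw(\bB,\rho(\nabla),\sigma(\Delta))$ and $\cC=Tw(\bA,\nabla,N(\Delta))$. Then $\bT\cap A^2=\cC$, and for every $\Ls$-formula $\varphi$,
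\[
\bT\models\Tb\varphi\iff\cC\models\varphi .
\]
\end{theorem}

\begin{proof}
We have $\cC\subseteq\bT$, because $\nabla\subseteq\rho(\nabla)$ and $\neg\neg c\le\Diamond c$. Let $(x,y)\in\bT$, with $x\wedge y\le\Diamond c$ and $c\in\Delta$. Then $\Box x\wedge\Box y\le\Box\Diamond c=\neg\neg c$. By Lemma~\ref{erase}, $\Box x\vee\Box y\approx\Box(x\vee y)$, so for some dense $d$
\[
\Box x\vee\Box y\ \ge\ d\wedge\Box(x\vee y)\in\nabla .
\]
Hence $(x,y)^{\circ}\in\cC$. Thus $\cC\subseteq\bT\cap A^2\subseteq\bT^{\circ}\subseteq\cC$, and Lemma~\ref{truth} applies.
\end{proof}

\section{Modal companions}

\subsection{Logics with modal companions}

The two cases of the following theorem are Theorems~4.1.3 and~4.1.6 of \cite{An}.

\begin{theorem}\label{main}
Let $L\in\mathcal{E}\Nf$ satisfy one of the following conditions:
\begin{enumerate}[1.]
\item $L$ contains $\kappa=\neg\neg(p\wedge\sn p)\leftrightarrow(p\wedge\sn p)$;
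\item $L=\Nf+X$, where every formula of $X$ has the form
\[
\psi(p_1,\dots,p_n,\ q_1\vee\sn q_1,\dots,q_m\vee\sn q_m)
\]
with $\psi$ an $\Li$-formula and $p_1,\dots,p_n,q_1,\dots,q_m$ distinct variables.
\end{enumerate}
Then $\taub L$ is a modal companion of $L$.
\end{theorem}

\begin{proof}
Let $\cA$ be a proper model of $L$. By Theorem~\ref{saturation}, $\Log\bS$ is a modal companion of $\Log\cA^{*}$. Also $\Log\cA^{*}\subseteq L$, since $\cA\subseteq\cA^{*}$. So it is enough to show that $L\subseteq\Log\cA^{*}$.

In case~1, $\cA^{*}=\cA$ by item~2 of Lemma~\ref{pairs}.

In case~2, take $\varphi\in X$ and an $\cA^{*}$-valuation $w$, and let $w(q_j)=(a_j,b_j)$. By item~1 of Lemma~\ref{pairs} there is an $\cA$-valuation $w'$ with
\[
\pi_1w'(p_i)=\pi_1w(p_i),\qquad w'(q_j)=(\bot,a_j\vee b_j).
\]
Under $w$ and $w'$ each $p_i$ and each $q_j\vee\sn q_j$ receives the same first component. As $\pi_1$ preserves the operations of $\Li$, we get $\pi_1w(\varphi)=\pi_1w'(\varphi)=1$. So $X\subseteq\Log\cA^{*}$, and hence $L\subseteq\Log\cA^{*}$.
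\end{proof}

\begin{corollary}
Every extension of $\Nt$ has a modal companion. So do the logics $\Nf+J$ and $\Nf+J+\{\neg\neg(p\vee\sn p)\}$ for all $J\in\mathcal{E}\Int$.
\end{corollary}

\begin{proof}
The formula $\kappa$ follows intuitionistically from $\neg(p\wedge\sn p)$. The other logics fall under case~2.
\end{proof}

\subsection{Logics with no modal companions}\label{ss:none}

The sufficiency of the following condition is \cite[Proposition~4.1.1]{An}. Its necessity gives a semantic answer to the second of the questions that close that paper.

\begin{theorem}\label{criterion}
A logic $L\in\mathcal{E}\Nf$ has a modal companion if and only if it has a proper model with closed ideal.
\end{theorem}

\begin{proof}
$\Longleftarrow$. Apply Theorem~\ref{representation} to such a model. Since $N(\Delta)=\Delta$, the logic $\Log\bT$ is a companion of $L$.

$\Longrightarrow$. Let $\bT=Tw(\bB,\nabla,\Delta)$ be a proper model of a companion of $L$; here $\bB$ is an arbitrary TBA. Put $\bA=\mathcal{G}(\bB)$, and let $\cA$ be the subalgebra of $\bA^{\bowtie}$ generated by $\bT^{\circ}$. It is a twist-structure over $\bA$, because $(a,-a)\in\bT$ for all $a\in A$.

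By Lemma~\ref{truth}, $L$ is the set of formulas true under all $w$ with $w(\Prop)\subseteq\bT^{\circ}$. In particular $\Log\cA\subseteq L$. Conversely, any value of $\varphi$ in $\cA$ is the value of a substitution instance of $\varphi$ under such a $w$. As $L$ is closed under substitution, $L\subseteq\Log\cA$.

The ideal $I=\Delta\cap A$ of $\bA$ is closed, since $\neg\neg a\le\Diamond a$. We have $\bT^{\circ}\subseteq Tw(\bA,A,I)$, so the ideal of $\cA$ is contained in $I$. It equals $I$, because $(a,1)\in\bT^{\circ}$ for all $a\in I$.
\end{proof}

We now recover the examples of \cite[Subsection~4.2]{An}. Put
\[
\chi=(p\wedge\sn p)\to(q\vee\sn q),\qquad \chi'=\neg\neg(p\wedge\sn p)\to(q\vee\sn q),
\]
and let $\mathbf{3}$ be the Heyting chain $\bot<c<1$. There are continuum many superintuitionistic logics \cite{Jankov}, and all of them except the classical and the inconsistent one are valid in $\mathbf{3}$ (see \cite{CZ97}).

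\begin{corollary}
For the logics $J\in\mathcal{E}\Int$ valid in $\mathbf{3}$, the logics $L_J=\Nf+J+\{\chi\}$ are pairwise distinct and have no modal companions.
\end{corollary}

\begin{proof}
A twist-structure $Tw(\bA,\nabla,\Delta)$ validates $\chi$ exactly when every element of $\Delta$ lies below every element of $\nabla$. If $\Delta$ is closed, it then validates $\chi'$ too. But $Tw(\mathbf{3},\{c,1\},\{\bot,c\})$ validates $L_J$ and refutes $\chi'$ at $p=(c,1)$, $q=(c,\bot)$. So $\chi'\notin L_J$, and no proper model of $L_J$ has a closed ideal. By Theorem~\ref{criterion}, $L_J$ has no companion.

If $\bA$ is a Heyting algebra whose logic is $J$, then $Tw(\bA,A,\{\bot\})$ validates $L_J$ and refutes every $\Li$-formula outside $J$. Hence $J$ is the $\Li$-fragment of $L_J$, and the logics $L_J$ are distinct.
\end{proof}

We have not addressed the first question of \cite{An}, which asks whether a logic with a modal companion has a greatest one.

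\end{document}
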